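\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Estimation of KL Divergence:\\ A Short Proof of the Optimal Minimax Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two unknown distributions $P$ and $Q$ on $k$ symbols, with density ratio at most $f(k)$, are observed through $m$ and $n$ independent samples. Bu, Zou, Liang and Veeravalli showed that the minimax quadratic risk of estimating $D(P\|Q)$ is of order $(\frac{k}{m\log k}+\frac{kf(k)}{n\log k})^2+\frac{\log^2 f(k)}{m}+\frac{f(k)}{n}$. A short, self-contained proof of their theorem is given. The lower bound is obtained from stick-breaking priors whose moments are matched explicitly by means of the Fej\'er kernel. The upper bound is attained by a closed-form estimator, in which harmonic numbers are corrected at small counts by a squared sum of Laguerre polynomials. No use is made of Poisson sampling, sample splitting, best polynomial approximation, duality or tail bounds. The upper limits on $m$ and $n$ in the original theorem are shown to be unnecessary.
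\end{abstract}

\section{Introduction}

The Kullback-Leibler (KL) divergence governs the performance of hypothesis tests and of source codes, and it often has to be estimated from data. On a large alphabet, many symbols are seen rarely or not at all, and the main difficulty is the bias that they cause. The best achievable accuracy is known \cite{BZLV,HJW}, but the proofs are long. This paper gives a short one.

For distributions $P$ and $Q$ on $[k]\triangleq\{1,\dots,k\}$, let
\[
D(P\|Q)=\sum_{i:P_i>0}P_i\log\frac{P_i}{Q_i}.
\]
The data are independent samples $X_1,\dots,X_m$ from $P$ and $Y_1,\dots,Y_n$ from $Q$, with histograms $M=(M_1,\dots,M_k)$ and $N=(N_1,\dots,N_k)$. The pair $(P,Q)$ belongs to
\[
\mathcal{M}_{k,f(k)}\triangleq\{(P,Q):P_i\le f(k)Q_i\text{ for all }i\in[k]\}.
\]
The worst-case risk of an estimator $\hat D$ and the minimax risk are
\[
R(\hat D)\triangleq\sup_{(P,Q)\in\mathcal{M}_{k,f(k)}}\mE\big[\big(\hat D(M,N)-D(P\|Q)\big)^2\big],
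\qquad
R^*(k,m,n,f(k))\triangleq\inf_{\hat D}R(\hat D).
\]
As in \cite{BZLV}, the regime is that of large $k$, with $m$, $n$ and $f(k)$ depending on $k$.

\subsection{Notations}

Logarithms are natural. We abbreviate $f(k)$ to $f$ and the minimax risk to $R^*$. We write $x\lesssim y$ or $y\gtrsim x$ if $x\le Cy$, where $C$ depends at most on the constant $\beta$ of Theorem~\ref{thm:main}, and $x\asymp y$ if both $x\lesssim y$ and $y\lesssim x$. Total variation distance is half the $\ell_1$ distance. The binary divergence is
\[
d(u\|v)\triangleq u\log\frac uv+(1-u)\log\frac{1-u}{1-v}.
\]

\subsection{Comparison to Related Problems}

Entropy estimation requires on the order of $k/\log k$ samples \cite{VV1}. Its minimax rate was found in \cite{WY,JVHW}, using best polynomial approximation for the estimator and the dual problem of moment matching for the lower bound. That method goes back to \cite{LNS,CL}; see \cite{Canonne} for an exposition. Recent work on R\'enyi entropy obtains explicit moment-matching laws by interpolation \cite{Wang,AK}, and uses Poisson sampling together with concentration of the functional under the priors.

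The rate for KL divergence was found independently in \cite{BZLV} and in the first version of \cite{HJW}. The estimator of \cite{BZLV} uses Poisson sampling and splits both samples to choose between polynomial and plug-in estimates, which leads to four regimes in the variance analysis. Its lower bound uses duality and approximate probability vectors, conditioned on concentration events. Both bounds draw on results of \cite{WY}. The later version of \cite{HJW} removes Poisson sampling and sample splitting from the upper bound. It combines a linear program with a bias-corrected plug-in estimator across a smoothed boundary, assumes $\log(m+n)\lesssim\log k$, and follows the earlier approach for the lower bound.

Our estimator starts from that of Zhang and Grabchak \cite{ZG}, which can be written with harmonic numbers \cite{Sch,CNMW}. The corresponding entropy estimator is analyzed in \cite{Mesner}. Reducing bias by changing the weights of small counts is a familiar idea \cite{Pan,VV2,WY2}, and Laguerre polynomials appear in the lower bound of \cite{VV1}.

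\subsection{Summary of Main Results}

We prove the following theorem.

\begin{theorem}\label{thm:main}
Fix $\beta>0$, and let $k$ be sufficiently large in terms of $\beta$. If $m\ge\frac{\beta k}{\log k}$, $n\ge\frac{\beta kf(k)}{\log k}$ and $f(k)\ge\log^2k$, then
\begin{equation}\label{eq:rate}
R^*(k,m,n,f(k))\asymp\left(\frac{k}{m\log k}+\frac{kf(k)}{n\log k}\right)^2+\frac{\log^2f(k)}{m}+\frac{f(k)}{n}.
\end{equation}
\end{theorem}

This is the main result of \cite[Theorem~3]{BZLV}, without its additional assumptions $\log m\lesssim\log k$ and $\log^2n\lesssim k^{1-\epsilon}$.

In the lower bound, the priors are built by stick-breaking. They are therefore supported exactly on $\mathcal{M}_{k,f(k)}$, and the chain rule gives their mean divergence. Only means are compared, so no concentration is needed. We keep two ideas from earlier work: randomizing one of $P$ and $Q$ at a time \cite{BZLV}, and a change of measure that passes from $\log z$ to $z\log z$ \cite{WY}.

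In the upper bound, one function of a binomial count estimates $\log q$ with bias $O(1/(nq\log k))$ for every $q\in(0,1]$. It serves for both $P$ and $Q$, so there are no regimes to separate. As in \cite{BZLV}, the ratio constraint absorbs the factor $1/q$. The estimator depends on $k$ but not on $f(k)$. We have not tried to optimize constants.

The only results quoted without proof are the orthonormality of the Laguerre polynomials, the Efron-Stein inequality, Pinsker's inequality and the chain rule for KL divergence.

\section{Minimax Quadratic Risk over $\mathcal{M}_{k,f(k)}$}

This section presents the constructions and the two propositions that give Theorem~\ref{thm:main}. The verifications are in the appendices.

\subsection{Multinomial Sampling}

Three standard tools let us keep the sample sizes fixed.

\textbf{Stick-breaking} \cite{CM}\textbf{:} For $t\in[0,1]^{k-1}$, define a distribution $S(t)$ on $[k]$ by
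\[
S(t)_i=t_i\prod_{j<i}(1-t_j)\quad(i<k),\qquad S(t)_k=\prod_{j<k}(1-t_j).
\]
It is the law of the first success in independent trials with success probabilities $t_1,\dots,t_{k-1},1$. It is affine in each $t_i$ separately. The chain rule \cite{CT} gives
\begin{equation}\label{eq:chain}
D\big(S(u)\|S(v)\big)=\sum_{i<k}w_i\,d(u_i\|v_i),\qquad w_i\triangleq\prod_{j<i}(1-u_j).
\end{equation}

\textbf{Binomial identities:} Let $\xi\sim\Bin(n,q)$ and $\xi'\sim\Bin(n-1,q)$, with $0<q\le1$. From $j\binom nj=n\binom{n-1}{j-1}$ and $(n-j)\binom nj=n\binom{n-1}{j}$ we get, for any function $h$,
\begin{equation}\label{eq:binom}
\mE[\xi h(\xi)]=nq\,\mE[h(\xi'+1)],\qquad
q\frac{d}{dq}\mE[h(\xi)]=\mE\big[\xi\big(h(\xi)-h(\xi-1)\big)\big].
\end{equation}
A product with a zero count as a factor is always read as zero. Moreover, $\binom nj/\binom{j+s}{s}=\binom{n+s}{j+s}/\binom{n+s}{s}$ and $(j+1)^s\ge\binom{j+s}{s}$. Hence, for integers $s\ge1$,
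\begin{equation}\label{eq:inverse}
\mE\big[(\xi+1)^{-s}\big]\le\frac{1}{\binom{n+s}{s}q^s}\le\frac{s!}{((n+1)q)^s}.
\end{equation}

\textbf{Efron-Stein inequality} \cite[Theorem~3.1]{BLM}\textbf{:} Let $\Phi$ be a square-integrable function of finitely many independent random variables. If $\Phi_j$ is any square-integrable function of all but the $j$th variable, then
\begin{equation}\label{eq:ES}
\Var[\Phi]\le\sum_j\mE\big[(\Phi-\Phi_j)^2\big].
\end{equation}
Its use in place of Poisson sampling follows \cite{AKo,HJW}.

\subsection{Minimax Lower Bound}

\begin{proposition}\label{prop:lower}
Under the assumptions of Theorem~\ref{thm:main},
\[
R^*\gtrsim\left(\frac{k}{m\log k}\right)^2+\left(\frac{kf}{n\log k}\right)^2+\frac{\log^2f}{m}+\frac fn.
\]
\end{proposition}

\begin{proof}[Outline of Proof]
Each term is obtained from a pair of priors that have different mean divergence but nearly the same law of the data. The complete proof is in Appendix~\ref{app:lower}.

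\textbf{Le Cam's two-point method:} For the last two terms, we give one symbol mass $1/2$ under $P$ and mass $1/f$ under $Q$, and perturb one of these two numbers.

\textbf{Generalized Le Cam's method:} For the first two terms, we take $P=S(u)$ and $Q=S(v)$, where one of the vectors $u,v$ is constant and the other has i.i.d.\ entries. The two laws of an entry share about $\frac13\log k$ moments. The distribution of the data is a polynomial in each entry, with small terms of high degree, so the two laws can be exchanged one entry at a time.
\end{proof}

\subsection{Minimax Upper Bound via Optimal Estimator}

We first estimate $\log q$ from $\xi\sim\Bin(n,q)$. Given numbers $c_{n,0}=1,c_{n,1},\dots,c_{n,n}$, define
\begin{equation}\label{eq:g}
g_n(j)\triangleq-\sum_{l=j+1}^{n}\frac{1-c_{n,l}}{l},\qquad W_n(q)\triangleq\mE[c_{n,\xi}].
\end{equation}
Then
\begin{equation}\label{eq:step}
j\big(g_n(j)-g_n(j-1)\big)=1-c_{n,j},\qquad 0\le j\le n.
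\end{equation}
By \eqref{eq:binom}, $q\frac{d}{dq}\mE[g_n(\xi)]=1-W_n(q)$. Since $\mE[g_n(\xi)]=0$ at $q=1$, the bias is exactly
\begin{equation}\label{eq:exact}
\mE[g_n(\xi)]-\log q=\int_q^1\frac{W_n(x)}{x}\,dx.
\end{equation}
We therefore want a nonnegative polynomial $W_n$ with $W_n(0)=1$, a small integral, and coefficients $c_{n,j}$ that are not too large.

The Laguerre polynomials $\ell_j(x)=\sum_{i=0}^j\binom ji\frac{(-x)^i}{i!}$ are orthonormal for the weight $e^{-x}$ on $[0,\infty)$ \cite[Section~5.1]{Szego}. Let
\[
L\triangleq\Big\lceil\frac{\log k}{32}\Big\rceil,\qquad
K(x)\triangleq\Big(\frac1L\sum_{j=0}^{L-1}\ell_j(x)\Big)^2=\sum_{i=0}^{2L}\kappa_ix^i.
\]
This is the classical squared reproducing kernel at the origin. It satisfies $K\ge0$, $K(0)=1$ and $\int_0^\infty e^{-x}K(x)\,dx=1/L$. For $n\ge4L$, put $r\triangleq n-2L$ and choose
\begin{equation}\label{eq:c}
c_{n,j}\triangleq\binom nj^{-1}\sum_{i=0}^{j}\kappa_ir^i\binom{2L-i}{j-i}\quad(j\le2L),\qquad c_{n,j}\triangleq0\quad(j>2L).
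\end{equation}
Then $c_{n,0}=1$. Since $\sum_{j=i}^{2L}\binom{2L-i}{j-i}q^j(1-q)^{n-j}=q^i(1-q)^r$, this choice gives
\[
W_n(q)=(1-q)^rK(rq),\qquad\text{so that}\qquad 0\le W_n(q)\le e^{-rq}K(rq).
\]
Hence $\int_0^1W_n\le\frac1{rL}\le\frac2{nL}$, and \eqref{eq:exact} yields
\begin{equation}\label{eq:logbias}
0\le\mE[g_n(\xi)]-\log q\le\frac{2}{nqL},\qquad 0<q\le1.
\end{equation}

The estimator of the divergence is
\begin{equation}\label{eq:estimator}
\hat D(M,N)\triangleq\sum_{i=1}^k\frac{M_i}{m}\big(g_{m-1}(M_i-1)-g_n(N_i)\big).
\end{equation}
Replacing every $c_{\cdot,l}$ with $l\ge1$ by zero would give the estimator of \cite{ZG}.

\begin{proposition}\label{prop:upper}
If $k\ge2$, $f\ge2$ and $\min\{m-1,n\}\ge4L$, then the estimator \eqref{eq:estimator} satisfies
\[
R(\hat D)\lesssim\left(\frac{k}{m\log k}+\frac{kf}{n\log k}\right)^2+\frac{\log^2f}{m}+\frac fn,
\]
with an absolute constant.
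\end{proposition}
\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}

The assumptions of Theorem~\ref{thm:main} imply those of Proposition~\ref{prop:upper} when $k$ is large. Propositions~\ref{prop:lower} and~\ref{prop:upper} therefore prove \eqref{eq:rate}.

\section{Conclusion}

We derived the minimax rate of KL divergence estimation from two explicit nonnegative kernels. The Fej\'er kernel supplies the hard priors, and the Laguerre kernel supplies the bias correction. Both arguments work directly with fixed sample sizes, and neither needs an upper limit on those sizes.

\appendices

\section{Proof of Proposition \ref{prop:lower}}\label{app:lower}

It suffices to bound $R^*$ from below by each of the four terms. We use a form of the two-prior method that compares means, in the spirit of \cite{CL}.

\begin{lemma}\label{lem:test}
Consider two priors on $\mathcal{M}_{k,f(k)}$ under which $D(P\|Q)$ lies in a common closed interval of length $\Omega$. Let $\Delta$ be the absolute difference between the two means of $D(P\|Q)$, and let $\tau$ be the total variation distance between the two laws of the data. Then $2\sqrt{R^*}\ge\Delta-\Omega\tau$.
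\end{lemma}
\begin{proof}
Project an arbitrary estimator $\hat D$ onto the interval, which does not increase its error under either prior. Under each prior, the mean of the projected estimator is within $\sqrt{R(\hat D)}$ of the mean of $D(P\|Q)$. The two means of the projected estimator differ by at most $\Omega\tau$. Thus $\Delta\le2\sqrt{R(\hat D)}+\Omega\tau$.
\end{proof}

We also use two consequences of $1-1/x\le\log x\le x-1$:
\begin{equation}\label{eq:binary}
0\le d(u\|v)\le\frac{(u-v)^2}{v(1-v)},\qquad
0\le d(u\|v)-\Big(u\log\frac uv+v-u\Big)\le\frac{(u-v)^2}{1-v}.
\end{equation}

\subsection{Bounds Using Le Cam's Two-Point Method}

For large $k$ we have $m\ge2$ and $n\ge f\ge4$. Let $P_1=u$ and $Q_1=v$, and spread the remaining mass of each distribution evenly over the other symbols. Then $D(P\|Q)=d(u\|v)$. We compare $(u,v)=(\frac12,\frac1f)$ with each of
\[
\Big(\frac12+\frac1{2\sqrt m},\ \frac1f\Big)\qquad\text{and}\qquad\Big(\frac12,\ \frac1f-\frac1{2\sqrt{nf}}\Big).
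\]
All three pairs satisfy $v\le u\le fv$, so they belong to $\mathcal{M}_{k,f(k)}$.

By \eqref{eq:binary}, the KL divergence $\mathsf{K}$ of either perturbed law of the data from the unperturbed one is at most $1$. Pinsker's inequality $\tau\le\sqrt{\mathsf{K}/2}$ \cite{CT} gives $\tau\le1/\sqrt2$. For point priors $\Omega=\Delta$, so Lemma~\ref{lem:test} gives $R^*\gtrsim\Delta^2$. For $u\ge\frac12$ and $v\le\frac1f$,
\[
\frac{\partial d}{\partial u}=\log\frac{u(1-v)}{v(1-u)}\ge\log(f-1),\qquad
-\frac{\partial d}{\partial v}=\frac{u-v}{v(1-v)}\ge\frac f4.
\]
The two comparisons therefore have $\Delta\ge\frac{\log(f-1)}{2\sqrt m}$ and $\Delta\ge\frac18\sqrt{f/n}$, respectively. This proves $R^*\gtrsim\frac{\log^2f}{m}$ and $R^*\gtrsim\frac fn$.

\subsection{Bounds Using Generalized Le Cam's Method}

Moment-matching laws of the following kind are obtained in \cite{WY} by duality from a best approximation of the logarithm. We write them down directly, using the classical device of shifting the Fej\'er kernel to a high frequency.

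\begin{lemma}\label{lem:moments}
For every integer $J\ge2$ there are random variables $Z_0,Z_1\in[1,4J^2]$ such that $\mE[Z_0^j]=\mE[Z_1^j]$ for $0\le j\le J$, and $\mE[\log Z_1]-\mE[\log Z_0]\ge\frac1{96}$.
\end{lemma}
\begin{proof}
Let
\begin{align*}
F(\theta)&\triangleq\frac1J\Big|\sum_{j=0}^{J-1}e^{\ii j\theta}\Big|^2=\sum_{|j|<J}\Big(1-\frac{|j|}{J}\Big)e^{\ii j\theta},\\
G(\theta)&\triangleq F(\theta)\cos(2J\theta)=\sum_{|j|<J}\Big(1-\frac{|j|}{J}\Big)\cos\big((2J+j)\theta\big).
\end{align*}
All frequencies of $G$ lie strictly between $J$ and $3J$, and $|G|\le F$. Hence $F+G$ and $F-G$ are probability densities with respect to $d\theta/2\pi$ on $[0,2\pi]$. Let $Z_0$ and $Z_1$, respectively, be the value of
\[
z(\theta)\triangleq|J-(J-1)e^{\ii\theta}|^2\in[1,4J^2]
\]
under these densities.

For $j\le J$, the trigonometric polynomial $z^j$ has degree at most $J$ and is orthogonal to $G$. Thus the moments agree. With $\rho=1-1/J$, we have $\log z(\theta)=2\log J-2\sum_{l\ge1}\rho^l\cos(l\theta)/l$. Therefore
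\[
\mE[\log Z_1]-\mE[\log Z_0]=2\sum_{|j|<J}\Big(1-\frac{|j|}{J}\Big)\frac{\rho^{2J+j}}{2J+j}\ge\frac23\rho^{3J}\ge\frac1{96},
\]
because the weights $1-|j|/J$ sum to $J$ and $\rho^J\ge\frac14$.
\end{proof}

\subsubsection{Construction of the priors}
Set
\[
J\triangleq\Big\lfloor\frac{\log k}{3}\Big\rfloor,\qquad B\triangleq4J^2,\qquad\eta\triangleq\min\Big\{e^{-10},\frac\beta{12}\Big\}.
\]
Then $2B\le\log^2k\le f$. For $b\in\{0,1\}$, let $\mu_b$ be the law of $Z_b$ in Lemma~\ref{lem:moments}. Following \cite{WY}, let $Z_b^*$ have law $\mu_b(dz)/z$ on $[1,B]$, with the remaining mass at $0$. Then $\mE[Z_b^*]=1$, the moments of $Z_0^*$ and $Z_1^*$ agree up to order $J$, and $\mE[Z_b^*\log Z_b^*]=\mE[\log Z_b]$.

Under prior $b$, let $P=S(u)$ and $Q=S(v)$, where the pairs $(u_i,v_i)$, $i<k$, are i.i.d.\ with one of the following laws:
\begin{align*}
\textbf{Case I:}&\quad(u_i,v_i)\sim(aZ_b^*,\ a),&a&\triangleq\frac{\eta}{mJ};\\
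\textbf{Case II:}&\quad(u_i,v_i)\sim(a,\ 2aZ_b/f),&a&\triangleq\frac{\eta f}{nJ}.
\end{align*}
We show that $R^*\gtrsim(ka)^2$ in both cases, which gives the two remaining terms.

Since $J\ge\frac16\log k$, the assumptions on $m$ and $n$ give $a\le\frac1{2k}$. In both cases,
\[
\mE[u_i]=a,\qquad 0<v_i\le a,\qquad u_i\le aB\le\tfrac12,\qquad u_i\le fv_i/2.
\]
Every partial product of the factors $1-v_j$ is at least $1-ka\ge\frac12$. Hence $P_i\le u_i\le fv_i/2\le fQ_i$ for $i<k$, and $P_k\le1\le fQ_k$. Both priors are thus supported on $\mathcal{M}_{k,f(k)}$.

\subsubsection{Bounds on $\Delta$ and $\Omega$}
By \eqref{eq:binary},
\begin{equation}\label{eq:expand}
d(u_i\|v_i)=u_i\log\frac{u_i}{v_i}+(v_i-u_i)+\varepsilon_i,\qquad0\le\varepsilon_i\le2a^2B^2.
\end{equation}
The first term is distributed as $aZ_b^*\log Z_b^*$ in Case I and as $a\log(f/2)-a\log Z_b$ in Case II. The mean of the second term does not depend on $b$. By Lemma~\ref{lem:moments}, the two means of $d(u_i\|v_i)$ differ by at least $a/96-2a^2B^2$. This is at least $a/100$ for large $k$, since $aB^2\le B^2/(2k)\to0$.

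In \eqref{eq:chain}, the weight $w_i$ is independent of $(u_i,v_i)$ and has mean $(1-a)^{i-1}\ge\frac12$ under both priors. The difference of the means of $d(u_i\|v_i)$ is the same for all $i$. Consequently,
\begin{equation}\label{eq:gap}
\Delta\ge\frac{(k-1)a}{200}.
\end{equation}

In Case I, \eqref{eq:binary} gives $0\le w_id(u_i\|v_i)\le2aB^2$. In Case II, the weights are constants in $[0,1]$, and \eqref{eq:expand} confines $d(u_i\|v_i)$ to a fixed interval of length $a\log B+a+2a^2B^2\le2aB^2$. In both cases we can take
\begin{equation}\label{eq:range}
\Omega=2kaB^2.
\end{equation}

\subsubsection{Bound on $\tau$}
Let $(t,s)=(u,m)$ in Case I and $(t,s)=(v,n)$ in Case II. Only the $s$ samples from $S(t)$ matter, because the other samples are independent of them and have the same law under both priors. The two laws of $t_i$ share their first $J$ moments and are supported on an interval $[0,T]$ with $sT\le2\eta B/J=8\eta J$.

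Change the laws of $t_1,\dots,t_{k-1}$ from prior $0$ to prior $1$ one at a time. At step $i$, condition on all entries other than $t_i$. Then $S(t)=S_0+t_i(S_1-S_0)$ for two probability vectors $S_0,S_1$. Expanding the tensor power, the law of the samples is
\[
S(t)^{\otimes s}=\sum_{j=0}^st_i^j\nu_j,\qquad\|\nu_j\|_1\le\binom sj2^j,
\]
where the signed measures $\nu_j$ do not depend on $t_i$. The terms with $j\le J$ have the same mean under both laws of $t_i$. This step therefore changes the law of the samples, in total variation, by at most
\[
\frac12\sum_{j>J}\binom sj(2T)^j\le\frac12\sum_{j>J}\Big(\frac{2esT}{j}\Big)^j\le\frac12\sum_{j>J}(16e\eta)^j\le e^{-6(J+1)}\le\frac1{k^2},
\]
where we used $16e\eta\le e^{-6}$. Averaging over the other entries and summing over the steps gives $\tau\le1/k$.

Together with \eqref{eq:gap} and \eqref{eq:range}, Lemma~\ref{lem:test} now yields
\[
2\sqrt{R^*}\ge\frac{(k-1)a}{200}-2aB^2\gtrsim ka
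\]
for large $k$. This completes the proof.\hfill$\square$

\section{Proof of Proposition \ref{prop:upper}}\label{app:upper}

Let $M'$ and $N'$ be the histograms of $X_1,\dots,X_{m-1}$ and $Y_1,\dots,Y_{n-1}$. Symbols with $P_i=0$ do not contribute, so all sums over symbols below are restricted to $P_i>0$. For these symbols $Q_i>0$ as well.

\subsection{Bounds on the Bias}

By \eqref{eq:binom} and the independence of $M$ and $N$,
\[
\mE[\hat D]=\sum_iP_i\big(\mE[g_{m-1}(M_i')]-\mE[g_n(N_i)]\big).
\]
Applying \eqref{eq:logbias} to both terms gives
\begin{equation}\label{eq:bias}
\big|\mE[\hat D]-D(P\|Q)\big|\le\sum_iP_i\Big(\frac{2}{(m-1)P_iL}+\frac{2}{nQ_iL}\Big)\lesssim\frac{k}{m\log k}+\frac{kf}{n\log k}.
\end{equation}

\subsection{Bounds on the Variance}

Put $A\triangleq e^{8L}$, so that $A^2\le e^{16}\sqrt k$.

\begin{lemma}\label{lem:size}
For every $n\ge4L$, $0\le j\le n$, $0<q\le1$ and $\xi\sim\Bin(n,q)$,
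\[
|c_{n,j}|\le\frac{A}{j+1},\qquad\mE\big[(g_n(\xi)-\log q)^2\big]\le\frac{10A^2}{(n+1)q}.
\]
\end{lemma}
\begin{proof}
For the first bound we may assume $j\le2L$. For $i\le j$,
\[
\binom{2L-i}{j-i}\Big/\binom nj\le\binom{n-i}{j-i}\Big/\binom nj=\binom ji\Big/\binom ni\le\Big(\frac jn\Big)^i.
\]
Hence \eqref{eq:c} and the explicit form of the Laguerre polynomials give
\[
|c_{n,j}|\le\sum_i|\kappa_i|(2L)^i\le\Big(\sum_i\binom Li\frac{(2L)^i}{i!}\Big)^2\le(2^Le^{2L})^2\le e^{6L}.
\]
Since $j+1\le e^{2L}$, the first bound follows.

Next, $0\le\frac1l-\log\frac{l+1}{l}\le\frac1{l(l+1)}$ and $\frac{|c_{n,l}|}{l}\le\frac{A}{l(l+1)}$. Summing over $j<l\le n$ in \eqref{eq:g} gives
\[
\Big|g_n(j)-\log\frac{j+1}{n+1}\Big|\le\frac{2A}{j+1}.
\]
At $j=\xi$, the mean square of this difference is at most $\frac{4A^2}{(n+1)q}$, by \eqref{eq:inverse} with $s=1$. Finally, $U\triangleq\frac{\xi+1}{(n+1)q}$ satisfies $\mE[U]\le1+\frac1{(n+1)q}$ and, again by \eqref{eq:inverse}, $\mE[1/U]\le1$. Since $\log^2U\le U+1/U-2$, we obtain $\mE[\log^2U]\le\frac1{(n+1)q}$. The second bound now follows from $(x+y)^2\le2x^2+2y^2$.
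\end{proof}

We evaluate formula \eqref{eq:estimator} also at $M'$ and $N'$, keeping $m$ and $n$ unchanged in it. By \eqref{eq:ES} and the symmetry of each sample, $\Var[\hat D]\le V_P+V_Q$, where
\[
V_P\triangleq m\,\mE\Big[\Big(\hat D(M,N)-\hat D(M',N)-\frac1m\Big)^2\Big],\qquad
V_Q\triangleq n\,\mE\Big[\big(\hat D(M,N)-\hat D(M,N')\big)^2\Big].
\]

\subsubsection{Bound on $V_P$}
If $X_m=i$, only the $i$th summand of \eqref{eq:estimator} changes, and \eqref{eq:step} gives
\[
\hat D(M,N)-\hat D(M',N)-\frac1m=\frac1m\big(g_{m-1}(M_i')-g_n(N_i)-c_{m-1,M_i'}\big).
\]
The variable $X_m$ is independent of $(M',N)$. By Lemma~\ref{lem:size} and \eqref{eq:inverse}, $\mE[c_{m-1,M_i'}^2]\le A^2/(mP_i)$, and hence
\begin{equation}\label{eq:VP}
V_P\lesssim\frac1m\sum_iP_i\Big(\log^2\frac{P_i}{Q_i}+\frac{A^2}{mP_i}+\frac{A^2}{nQ_i}\Big)
\lesssim\frac{\log^2f}{m}+A^2k\Big(\frac1{m^2}+\frac{f}{mn}\Big).
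\end{equation}
In the last step, $P_i\log^2(P_i/Q_i)$ is at most $P_i\log^2f$ when $P_i\ge Q_i$. Otherwise it is at most $Q_i$, because $x\log^2x\le1$ on $(0,1]$.

\subsubsection{Bound on $V_Q$}
If $Y_n=i$, then \eqref{eq:step} gives
\[
\hat D(M,N)-\hat D(M,N')=-\frac{M_i}{m}\,\delta_i,\qquad\delta_i\triangleq\frac{1-c_{n,N_i'+1}}{N_i'+1}.
\]
By Lemma~\ref{lem:size}, $\delta_i^2\le2(N_i'+1)^{-2}+2A^2(N_i'+1)^{-3}$. Write $\lambda_i=nQ_i$. Applying \eqref{eq:inverse} to $N_i'\sim\Bin(n-1,Q_i)$, with $s=2$ and $s=3$, we get
\[
\lambda_i\,\mE[\delta_i^2]\lesssim\min\Big\{\frac1{\lambda_i}+\frac{A^2}{\lambda_i^2},\ \frac{A^2}{\lambda_i}\Big\}.
\]
The variables $Y_n$, $M$ and $N'$ are independent, and $\mE[(M_i/m)^2]\le P_i^2+P_i/m$. We use the first entry of the minimum with $P_i^2$ and the second with $P_i/m$. Since $P_i/\lambda_i\le f/n$, this gives
\begin{equation}\label{eq:VQ}
V_Q\le\sum_i\Big(P_i^2+\frac{P_i}{m}\Big)\lambda_i\,\mE[\delta_i^2]
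\lesssim\sum_i\Big(\frac{P_i^2}{\lambda_i}+\frac{A^2P_i^2}{\lambda_i^2}+\frac{A^2P_i}{m\lambda_i}\Big)
\le\frac fn+A^2k\Big(\frac{f^2}{n^2}+\frac f{mn}\Big).
\end{equation}

Adding \eqref{eq:VP} and \eqref{eq:VQ}, and using $A^2k\lesssim k^{3/2}\lesssim k^2/\log^2k$, we find
\[
\Var[\hat D]\lesssim\frac{\log^2f}{m}+\frac fn+\frac{k^2}{\log^2k}\Big(\frac1m+\frac fn\Big)^2.
\]
Together with the square of \eqref{eq:bias}, this proves the proposition.\hfill$\square$

\end{document}
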